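\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Po}{{\rm P}_{\omega}}
\newcommand{\Eo}{{\rm E}_{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the quenched limit theorems for RWSRE]{A short proof of the weak quenched limit theorems for a random walk in a sparse random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

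\begin{abstract}
We consider a nearest neighbour walk on the integers that is symmetric away from a renewal set of sites carrying random drifts. For regularly varying gaps between these sites, Buraczewski, Dyszewski and Ko{\l}odziejska showed that the first passage times have no strong quenched limit, and they identified the weak quenched limits in three regimes. We give a short proof of all four theorems under a weaker moment assumption. It rests on one deterministic inequality, which follows from an exact product formula for the quenched Laplace transform.
\end{abstract}

\maketitle

\section{Introduction}

A simple symmetric random walk needs a time of order $n^2$ to leave an interval of length $n$, and the fluctuations of this time are of the same order. Suppose now that drifts, pointing to the right on average, are placed at a sparse random set of sites. If the gaps between these sites are heavy tailed, then the few longest gaps produce most of the fluctuations of a passage time. The lengths of those gaps do not average out, so the law of the passage time in a frozen environment never settles down.

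This picture was established by Buraczewski, Dyszewski and Ko{\l}odziejska \cite{BDK} for the random walk in a sparse random environment (RWSRE) of Matzavinos, Roitershtein and Seol \cite{MRS}. The purpose of this note is to prove their theorems by a shorter route.

\subsection{General setting}
An environment is a sequence $\omega=(\omega_x)_{x\in\Z}\in(0,1)^\Z$. Under the quenched law $\Po^x$, the Markov chain $X=(X_k)_{k\ge0}$ starts at $x$ and steps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. We abbreviate $\Po=\Po^0$, write $\P$ for the probability governing the environment, and put
\[
T_n=\inf\{k\ge 0: X_k=n\}.
\]
The quenched law of a normalised $T_n$ is a random element of $\M_1$, the space of Borel probability measures on $\R$ with the weak topology. A quenched limit theorem is called \emph{strong} if these random elements converge $\P$-almost surely, and \emph{weak} if they converge in distribution. Convergence in distribution is denoted by $\Rightarrow$.

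\subsection{Independent identically distributed environment}
For i.i.d.\ $\omega_x$ and a walk transient to the right, the relevant parameter is the root $\alpha>0$ of $\E[((1-\omega_0)/\omega_0)^\alpha]=1$. When $\alpha<2$, Kesten, Kozlov and Spitzer \cite{KKS} obtained stable limits for $T_n$ after averaging over the environment. Peterson and Zeitouni \cite{PZ} and Peterson \cite{Pet} ruled out strong quenched limits by finding different limits along different subsequences. The weak quenched limits were found in \cite{DG,ESTZ,PS}. They are laws of sums of exponential variables, weighted by the points of a Poisson process.

\subsection{Sparse random environment}
Let $(\xi_k,\lambda_k)$, $k\in\Z$, be independent copies of a vector $(\xi,\lambda)$ with values in $\N\times(0,1)$, where $\N=\{1,2,\dots\}$. The two coordinates may be dependent. Define the \emph{marked sites} $S_k$ by $S_0=0$ and $S_k-S_{k-1}=\xi_k$, and set
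\[
\omega_{S_k}=\lambda_k\quad(k\in\Z),\qquad \omega_x=1/2\quad\text{at all other sites}.
\]
We write $\rho=(1-\lambda)/\lambda$ and $\rho_k=(1-\lambda_k)/\lambda_k$. Limit theorems averaged over the environment can be found in \cite{MRS,BDIMR,BDIM}, and quenched ones in \cite{BDK} and the thesis \cite{Kol}. Our references to \cite{BDK} are to its preprint of January 2023.

The proof in \cite{BDK} splits the time needed to cross a gap into the time spent inside it and the time spent to its left. It computes the variance of the second part, couples the first part with a Brownian exit time, and passes to the limit through truncated point processes. Strong limits are excluded by a separate construction, in which the walk is modified by barriers to create independence between distant scales.

We do not decompose, couple or modify the walk. Its Laplace transform can be computed gap by gap, and the result shows that the logarithm of the centred transform is, up to an explicit error, a sum of one fixed function of the gap lengths (Proposition~\ref{prop:main}). The weak limits are then limit theorems for such sums. The error is negligible almost surely, so the absence of a strong limit follows from Kolmogorov's zero--one law.

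Several ingredients come from earlier work. The series $W_k$ below, and the idea of bounding the error through a moment of order just above $\beta/4$, are taken from \cite[Section 3]{BDK}. The first step recursion for Laplace transforms of hitting times is classical, see for instance \cite{CGZ}. Fan, Hu and Terlov \cite{FHT} study such transforms for a Brownian motion skewed at random sites. Deducing the absence of a strong limit from a Poisson limit is an idea of Dolgopyat and Goldsheid \cite{DG}. No result of these papers is needed in our proofs.

Section~\ref{sec:results} states the theorems. Section~\ref{sec:aux} contains the main inequality and three lemmas. We exclude strong limits in Section~\ref{sec:absence} and identify the weak ones in Section~\ref{sec:proofs}.

\section{Weak quenched limit laws}\label{sec:results}

We make two assumptions. The first is that
\begin{equation}\label{eq:tail}
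\P[\xi>t]\sim t^{-\beta}\ell(t),\qquad t\to\infty,
\end{equation}
with $\beta\in(0,4)$ and $\ell$ slowly varying. In particular $\E\xi^q<\infty$ for $0<q<\beta$. The second is that
\begin{equation}\label{eq:mom}
\E\rho^\sigma<1\quad\text{and}\quad\E(\xi\rho)^\sigma<\infty\qquad\text{for some }\sigma>\beta/2.
\end{equation}

\begin{rem}
In place of \eqref{eq:mom}, it is assumed in \cite{BDK} that $\E\rho^{2\gamma_0}<1$ and $\E[\xi^{\gamma_0}\rho^{3\gamma_0}]<\infty$ for some $\gamma_0\in(\beta/4,1\wedge\beta)$. This implies \eqref{eq:mom}. Indeed, choose $\sigma\in(\beta/2,2\gamma_0)$ so close to $\beta/2$ that $\sigma/(3\gamma_0)+2\sigma/(3\beta)<1$. Then $\E\rho^\sigma<1$ by Jensen's inequality, and H\"older's inequality applied to $(\xi\rho)^\sigma=(\xi\rho^3)^{\sigma/3}\xi^{2\sigma/3}$ gives $\E(\xi\rho)^\sigma<\infty$. The converse fails: for independent $\xi$ and $\rho$, condition \eqref{eq:mom} does not require a moment of $\rho$ of order $3\beta/4$. Thus the four theorems below contain Theorems 2.1--2.4 of \cite{BDK}.
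\end{rem}

Fix positive numbers $a_n$ with $n\P[\xi>a_n]\to1$. This sequence is regularly varying with index $1/\beta$. We begin with the negative result.

\begin{thm}\label{thm:no}
Assume \eqref{eq:tail} and \eqref{eq:mom}. For $\P$-almost every $\omega$, there are no real sequences $A_n(\omega)\ne0$ and $C_n(\omega)$ for which $(T_n-C_n(\omega))/A_n(\omega)$ has a non-degenerate limit in distribution under $\Po$.
\end{thm}

The weak limits are built from independent variables $\vartheta_0,\vartheta_1,\dots\ge0$ with
\begin{equation}\label{eq:theta}
\E e^{-s\vartheta_i}=1/\cosh\sqrt s,\qquad s\geq0.
\end{equation}
For a point measure $\zeta=\sum_i\delta_{x_i}$ on $(0,\infty)$ with $\sum_ix_i^2<\infty$, let $G(\zeta)\in\M_1$ be the law of $\sum_ix_i(2\vartheta_i-1)$. The next theorem covers the moderately sparse environment.

\begin{thm}\label{thm:mod}
Assume \eqref{eq:tail}, \eqref{eq:mom} and $\E\xi<\infty$. Let $N$ be a Poisson process on $(0,\infty)$ with intensity $\beta x^{-\beta/2-1}\ud x/(2\E\xi)$. Then, in $\M_1$,
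\[
\Po\big[(T_n-\Eo T_n)/a_n^2\in\cdot\,\big]\Rightarrow G(N).
\]
\end{thm}

In the critical case, put $m_n=n\E[\xi\mathbf 1_{\{\xi\le a_n\}}]$ and choose $c_n\in\N$ with $m_{c_n}\sim n$.

\begin{thm}\label{thm:crit}
Assume \eqref{eq:tail}, \eqref{eq:mom}, $\beta=1$ and $\E\xi=\infty$. Let $N$ be a Poisson process on $(0,\infty)$ with intensity $x^{-3/2}\ud x/2$. Then, in $\M_1$,
\[
\Po\big[(T_n-\Eo T_n)/a_{c_n}^2\in\cdot\,\big]\Rightarrow G(N).
\]
\end{thm}

When $\beta<1$, the gap containing $n$ also contributes. Let $\mathbb D^\uparrow$ be the set of unbounded non-decreasing c\`adl\`ag functions $h$ on $[0,\infty)$ with $h(0)=0$. For such an $h$, list its jumps as $x_k$, occurring at times $s_k$, $k\ge1$, and put $\Upsilon(h)=\sup\{h(s):h(s)\le1\}$. Let $F(h)\in\M_1$ be the law of
\[
(1-\Upsilon(h))^2(2\vartheta_0-1)+\sum_{k:\,h(s_k)\le1}x_k^2(2\vartheta_k-1).
\]

\begin{thm}\label{thm:strong}
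Assume \eqref{eq:tail}, \eqref{eq:mom} and $\beta\in(0,1)$. Let $L$ be the $\beta$-stable subordinator whose L\'evy measure gives mass $x^{-\beta}$ to $(x,\infty)$. Then, in $\M_1$,
\[
\Po\big[(T_n-\Eo T_n)/n^2\in\cdot\,\big]\Rightarrow F(L).
\]
\end{thm}

\section{Auxiliary results}\label{sec:aux}

Conditions \eqref{eq:tail} and \eqref{eq:mom} are in force from now on.

\subsection{Two series in the environment}
Let $\Pi_{j,k}=\rho_j\cdots\rho_k$, an empty product being $1$, and define
\[
W_k=\sum_{j\le k}\Pi_{j,k}\,\xi_j,\qquad
V_k=\sum_{j\le k}\Pi_{j,k}\,\xi_j(\xi_j+W_{j-1})^2,\qquad
D_k=\xi_k^3\big(1+V_{k-1}+W_{k-1}^2\big).
\]
These sequences are stationary, and $W_k=\rho_k(\xi_k+W_{k-1})$.

\begin{lem}\label{lem:D}
Almost surely, all $W_k$ and $V_k$ are finite and $\sum_{k=1}^rD_k=o(a_r^4)$ as $r\to\infty$.
\end{lem}

\begin{proof}
Choose $\gamma>\beta/4$ so close to $\beta/4$ that $\gamma<\min\{1,\beta/3,\sigma/2\}$ and $\gamma/\sigma+2\gamma/\beta<1$. Then $\E\rho^\gamma<1$, $\E\rho^{2\gamma}<1$, $\E(\xi\rho)^{2\gamma}<\infty$ and $\E\xi^{3\gamma}<\infty$. H\"older's inequality for the product $(\xi\rho)^\gamma\xi^{2\gamma}$ also gives $\E(\rho\xi^3)^\gamma<\infty$.

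The $j$th term of $W_k$ has $2\gamma$th moment $\E(\xi\rho)^{2\gamma}(\E\rho^{2\gamma})^{k-j}$. Hence $\E W_k^{2\gamma}<\infty$, by subadditivity if $2\gamma\le1$ and by Minkowski's inequality otherwise. The $j$th term of $V_k$ is at most $2\Pi_{j+1,k}(\rho_j\xi_j^3+\rho_j\xi_jW_{j-1}^2)$, where $\Pi_{j+1,k}$, $(\xi_j,\rho_j)$ and $W_{j-1}$ are independent. Subadditivity gives $\E V_k^\gamma<\infty$. Since $\xi_k$ is independent of $(V_{k-1},W_{k-1})$, we get $\E D_k^\gamma<\infty$.

Now take $p\in(1/\gamma,4/\beta)$. The variable $Z=\sum_{k\ge1}k^{-p}D_k$ satisfies $\E Z^\gamma\le\E D_1^\gamma\sum_kk^{-p\gamma}<\infty$. Therefore $\sum_{k=1}^rD_k\le r^pZ=o(a_r^4)$ almost surely.
\end{proof}

\subsection{Laplace exponents}
Let $\M_*$ consist of those $\mu\in\M_1$ for which
\[
\widehat\mu(t)=\log\int e^{-t^2x/2}\,\mu(\ud x)
\]
is finite for all $t>0$. We call $\widehat\mu$ the \emph{exponent} of $\mu$. Let $Q=\{t_1,t_2,\dots\}$ be the set of positive rationals. We regard exponents as points of $\R^Q$, with the metric
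\[
\dist(x,y)=\sum_j2^{-j}\min\{1,|x(t_j)-y(t_j)|\}.
\]
In this space, convergence in distribution is the same as convergence of the finite-dimensional distributions.

By \eqref{eq:theta}, the law of $2\vartheta_i-1$ has exponent
\[
f(t)=\frac{t^2}2-\log\cosh t=\frac{t^4}{12}-\frac{t^6}{45}+O(t^8),\qquad t\to0.
\]
So $2\vartheta_i-1$ has mean $0$, variance $2/3$ and third moment $16/15$. From $f'(y)=y-\tanh y$ and $0\le y-\tanh y\le\min\{y,y^3/3\}$ we obtain
\begin{equation}\label{eq:f}
0\le f(y)\le y^4/12,\qquad 0\le f(y)-f(x)\le(y^2-x^2)/2\qquad(0\le x\le y).
\end{equation}
If $y_i\ge0$ and $\sum_iy_i^4<\infty$, then
\begin{equation}\label{eq:series}
\text{the law of }\sum_iy_i^2(2\vartheta_i-1)\text{ has exponent }t\mapsto\sum_if(ty_i).
\end{equation}
For finite sums this follows from independence. An infinite series converges in $L^2$, and the formula passes to the limit because its finite version at $2t$ supplies uniform integrability.

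The first part of the next lemma is a known continuity theorem, cf.\ \cite{MuRS}. We include its proof.

\begin{lem}\label{lem:cont}
If $\mu_n,\mu\in\M_*$ and $\widehat\mu_n\to\widehat\mu$ in $\R^Q$, then $\mu_n\to\mu$ weakly. If $\mu_n,\mu$ are random elements of $\M_*$ and $\widehat\mu_n\Rightarrow\widehat\mu$ in $\R^Q$, then $\mu_n\Rightarrow\mu$ in $\M_1$.
\end{lem}

\begin{proof}
Let $\mu'$ be a subsequential weak limit of $\mu_n$ on the compact space $[-\infty,\infty]$. Take $\theta=t^2/2$ with $t\in Q$. As $\widehat\mu_n(2t)$ is bounded, $e^{-\theta x}$ is uniformly integrable with respect to the $\mu_n$. Hence $\int_\R e^{-\theta x}\mu'(\ud x)=\int_\R e^{-\theta x}\mu(\ud x)$. Both sides are analytic on $\{\operatorname{Re}\theta>0\}$, so they agree there. Uniqueness of Fourier transforms, used on the line $\operatorname{Re}\theta=1$, shows that $\mu'=\mu$ on $\R$. Then $\mu'$ has no mass at $\pm\infty$, and the first claim follows.

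Thus $\widehat\mu\mapsto\mu$ is a well defined continuous map on the set of exponents. The second claim is the continuous mapping theorem on this subspace of $\R^Q$.
\end{proof}

The continuity of $\widehat\mu\mapsto\mu$ and \eqref{eq:series} also show that $G(N)$ and $F(L)$ are measurable.

\subsection{Hitting times}
For $n\in\N$, let $\nu_n=\min\{k:S_k\ge n\}$. The marked sites cut $[0,n]$ into pieces of lengths
\[
g_{n,k}=(S_k\wedge n)-S_{k-1},\qquad1\le k\le\nu_n.
\]
We have $g_{n,k}=\xi_k$ for $k<\nu_n$, and $g_{n,\nu_n}\le\xi_{\nu_n}$. For $b>0$, put
\[
\mu_{n,b}=\Po\big[(T_n-\Eo T_n)/b^2\in\cdot\,\big],\qquad
\Phi_{n,b}(t)=\sum_{k=1}^{\nu_n}f(tg_{n,k}/b).
\]
The following estimate is the only place where the walk itself is studied.

\begin{prop}\label{prop:main}
Fix an environment in which all $W_k$ and $V_k$ are finite, and let $n\in\N$. Then $\Eo T_n<\infty$, so that $\mu_{n,b}\in\M_*$, and
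\begin{equation}\label{eq:main}
\big|\widehat\mu_{n,b}(t)-\Phi_{n,b}(t)\big|\le\frac{16\,t^4}{b^4}\sum_{k=1}^{\nu_n}D_k\qquad\text{for }0<t\le b.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a product formula.}
Fix $u>0$ and let $z=1/\cosh u$. Put $\varphi_x=\Eo^x z^{T_{x+1}}\in(0,z]$, with $z^\infty=0$. Conditioning on the first step gives
\[
\varphi_x=z\big(\omega_x+(1-\omega_x)\varphi_{x-1}\varphi_x\big).
\]
Define $\psi$ on $\Z$ by $\psi(0)=1$ and $\psi(x+1)=\psi(x)/\varphi_x$. Then $\Eo z^{T_n}=1/\psi(n)$ by the strong Markov property, and the recursion becomes
\begin{equation}\label{eq:harm}
\omega_x\psi(x+1)+(1-\omega_x)\psi(x-1)=\psi(x)\cosh u.
\end{equation}
Define $\eta_k$ by $\psi(S_k+1)=\psi(S_k)(\cosh u+\eta_k\sinh u)$. Since $\varphi_{S_k}\le z$, we have $\eta_k\ge0$. Inside a gap $\omega_x=1/2$, so the solution of \eqref{eq:harm} there is
\begin{equation}\label{eq:gap}
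\psi(S_{k-1}+j)=\psi(S_{k-1})\big(\cosh(ju)+\eta_{k-1}\sinh(ju)\big),\qquad0\le j\le\xi_k.
\end{equation}
Multiplying over the gaps, and writing $g_k=g_{n,k}$, we find
\begin{equation}\label{eq:product}
\frac1{\Eo z^{T_n}}=\prod_{k=1}^{\nu_n}\cosh(ug_k)\,\big(1+\eta_{k-1}\tanh(ug_k)\big).
\end{equation}
At $x=S_k$, equation \eqref{eq:harm} reads
\[
\psi(S_k)\,\eta_k\sinh u=\rho_k\big(\psi(S_k)\cosh u-\psi(S_k-1)\big).
\]
By \eqref{eq:gap}, the right-hand side is $\rho_k\psi(S_{k-1})\big(\sinh(u\xi_k)+\eta_{k-1}\cosh(u\xi_k)\big)\sinh u$. Hence
\begin{equation}\label{eq:riccati}
\eta_k=\rho_k\,\frac{\tau_k+\eta_{k-1}}{1+\tau_k\eta_{k-1}},\qquad\text{where }\tau_k=\tanh(u\xi_k).
\end{equation}

\emph{Step 2: linearisation.} We claim that
\begin{equation}\label{eq:lin}
0\le uW_k-\eta_k\le u^3V_k,\qquad k\in\Z.
\end{equation}
By \eqref{eq:riccati}, $\eta_k\le\rho_k(u\xi_k+\eta_{k-1})$ and also $\eta_k\le\rho_k/\tau_k\le\rho_k\coth u$. Iterating the first bound down to an index $i<k$ and then using the second gives $\eta_k\le uW_k+\Pi_{i,k}\coth u$. As $W_k<\infty$, we have $\Pi_{i,k}\to0$ when $i\to-\infty$. So $e_k=uW_k-\eta_k$ is non-negative.

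Next, use \eqref{eq:riccati} with $1/(1+x)\ge1-x$, and then the bounds $\tau_k\le u\xi_k$ and $\eta_{k-1}\le uW_{k-1}$:
\begin{align*}
e_k&\le\rho_k\big(e_{k-1}+(u\xi_k-\tau_k)+(\tau_k+\eta_{k-1})\tau_k\eta_{k-1}\big)\\
&\le\rho_k\big(e_{k-1}+u^3\xi_k^3/3+u^3(\xi_k+W_{k-1})\xi_kW_{k-1}\big)\\
&\le\rho_k\big(e_{k-1}+u^3\xi_k(\xi_k+W_{k-1})^2\big).
\end{align*}
Iteration yields $e_k\le u^3V_k+\Pi_{i+1,k}e_i$. The last term is at most $u\Pi_{i+1,k}W_i=u\sum_{j\le i}\Pi_{j,k}\xi_j$, which tends to $0$ as $i\to-\infty$. This proves \eqref{eq:lin}.

\emph{Step 3: centring.} For $1\le k\le\nu_n$ let
\[
\eps_k=u^2g_kW_{k-1}-\log\big(1+\eta_{k-1}\tanh(ug_k)\big).
\]
Dropping the indices and writing $\tau=\tanh(ug)$, we have
\[
\eps=ug(uW-\eta)+(ug-\tau)\eta+\big(\tau\eta-\log(1+\tau\eta)\big).
\]
By \eqref{eq:lin}, the three terms are non-negative and are at most $u^4gV$, $u^4g^3W/3$ and $u^4g^2W^2/2$, respectively. Since $1\le g_k\le\xi_k$, it follows that $0\le\eps_k\le u^4D_k$. Put $M=\sum_{k=1}^{\nu_n}g_k(g_k+2W_{k-1})$ and note that $M\le2\sum_{k=1}^{\nu_n}D_k$. Taking logarithms in \eqref{eq:product} gives
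\begin{equation}\label{eq:log}
\log\Eo e^{-T_n\log\cosh u}=-\frac{u^2}2M+\sum_{k=1}^{\nu_n}f(ug_k)+\sum_{k=1}^{\nu_n}\eps_k.
\end{equation}
As $u\downarrow0$, both sums are $O(u^4)$ and $\log\cosh u\sim u^2/2$. Hence $T_n$ is finite $\Po$-almost surely and $\Eo T_n=M$.

Finally, let $v=t/b\le1$ and choose $u$ with $\log\cosh u=v^2/2$. Then $f(u)=(u^2-v^2)/2$. Moreover $v\le u\le2v$, because $\log\cosh(2v)\ge2v^2-4v^4/3\ge v^2/2$. Adding $v^2M/2$ to \eqref{eq:log}, we obtain
\[
\widehat\mu_{n,b}(t)-\Phi_{n,b}(t)=\sum_{k=1}^{\nu_n}\eps_k+\sum_{k=1}^{\nu_n}\big(f(ug_k)-f(vg_k)\big)-f(u)M.
\]
By \eqref{eq:f}, the second sum lies between $0$ and $f(u)\sum_kg_k^2\le f(u)M$. The whole expression therefore lies between $-f(u)M$ and $\sum_k\eps_k$. Its modulus is at most $u^4\sum_{k=1}^{\nu_n}D_k$, and $u^4\le16v^4$.
\end{proof}

\begin{cor}\label{cor:red}
Let $r_n\to\infty$ be integers such that $(\nu_n/r_n)_n$ is tight, and let $b_n\sim a_{r_n}$. If $\Phi_{n,b_n}\Rightarrow\widehat\mu$ for a random element $\mu$ of $\M_*$, then $\mu_{n,b_n}\Rightarrow\mu$ in $\M_1$.
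\end{cor}

\begin{proof}
For every $K\in\N$ we have $a_{Kr_n}\sim K^{1/\beta}b_n$, so $b_n^{-4}\sum_{k=1}^{Kr_n}D_k\to0$ almost surely by Lemma~\ref{lem:D}. By tightness and \eqref{eq:main}, $\dist(\widehat\mu_{n,b_n},\Phi_{n,b_n})\to0$ in probability. Thus $\widehat\mu_{n,b_n}\Rightarrow\widehat\mu$, and Lemma~\ref{lem:cont} applies.
\end{proof}

\subsection{Sums over the gaps}
For $\kappa>0$, let $(y_i)$ be the points of a Poisson process on $(0,\infty)$ with intensity $\kappa\beta y^{-\beta-1}\ud y$. Since $0<\beta<4$, we have $\sum_iy_i^4<\infty$ almost surely. The measure $N_\kappa=\sum_i\delta_{y_i^2}$ is a Poisson process with intensity $\kappa\beta x^{-\beta/2-1}\ud x/2$. By \eqref{eq:series}, $G(N_\kappa)$ has exponent
\[
\Phi^\kappa(t)=\sum_if(ty_i).
\]

\begin{lem}\label{lem:poisson}
Let $r_j\to\infty$ be deterministic integers, and let $n_j\in\N$ be allowed to depend on the environment. If $\nu_{n_j}/r_j\to\kappa\in(0,\infty)$ in probability, then $\Phi_{n_j,a_{r_j}}\Rightarrow\Phi^\kappa$ in $\R^Q$.
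\end{lem}

\begin{proof}
We check that the joint Laplace transforms of finitely many coordinates converge. Let $\chi(y)=\sum_{l=1}^mw_lf(t_ly)$ with $w_l\ge0$. This function is continuous and non-decreasing, and $0\le\chi(y)\le Cy^4$. As $r\to\infty$,
\[
r\,\E\big[1-e^{-\chi(\xi/a_r)}\big]\to I=\int_0^\infty\big(1-e^{-\chi(y)}\big)\beta y^{-\beta-1}\ud y.
\]
Indeed, for $\delta>0$ the contribution of $\{\xi>\delta a_r\}$ converges to the integral over $(\delta,\infty)$, because $r\P[\xi>ya_r]\to y^{-\beta}$. The rest is at most $Cr\E[(\xi/a_r)^4\mathbf 1_{\{\xi\le\delta a_r\}}]$. By Karamata's theorem \cite[Sections 1.5--1.6]{BGT} this tends to $C\beta\delta^{4-\beta}/(4-\beta)$, which vanishes as $\delta\to0$. By independence, for each $c>0$,
\[
\E\exp\Big(-\sum_{1\le k\le cr}\chi(\xi_k/a_r)\Big)\to e^{-cI}.
\]
Let $0<c<\kappa<c'$. With probability tending to one, $\sum_k\chi(g_{n_j,k}/a_{r_j})$ lies between the sums of $\chi(\xi_k/a_{r_j})$ over $k\le cr_j$ and over $k\le c'r_j$. Letting $c,c'\to\kappa$, we conclude that
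\[
\E\exp\Big(-\sum_k\chi(g_{n_j,k}/a_{r_j})\Big)\to e^{-\kappa I}=\E\exp\Big(-\sum_i\chi(y_i)\Big).\qedhere
\]
\end{proof}

\section{Absence of a strong limit}\label{sec:absence}

We show that the laws of $Z_1=2\vartheta_1-1$ and $Z_2=(2\vartheta_1-1)+(2\vartheta_2-1)$ both occur as subsequential limits. Their exponents are $f$ and $2f$.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Fix $m\in\{1,2\}$ and put
\[
\Psi_r(t)=\Phi_{S_r,a_r}(t)=\sum_{k=1}^rf(t\xi_k/a_r),\qquad Y=\liminf_{r\to\infty}\dist(\Psi_r,mf).
\]
Each single term of $\Psi_r(t)$ tends to $0$ as $r\to\infty$. So $Y$ is a tail variable of the i.i.d.\ sequence $(\xi_k)_{k\ge1}$, and it is almost surely constant. Since $\nu_{S_r}=r$, Lemma~\ref{lem:poisson} gives $\Psi_r\Rightarrow\Phi^1$. By Fatou's lemma and the portmanteau theorem, for $\eps>0$,
\[
\P[Y\le\eps]\ge\limsup_{r\to\infty}\P[\dist(\Psi_r,mf)<\eps]\ge\P[\dist(\Phi^1,mf)<\eps].
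\]
The last probability is positive. To see this, take $\delta\in(0,1)$. With positive probability exactly $m$ of the points $y_i$ exceed $\delta$, and these lie in $(1,1+\delta)$. Independently, with probability at least $1/2$, the sum of $y_i^4$ over $y_i\le\delta$ is at most twice its mean $\beta\delta^{4-\beta}/(4-\beta)$. When both events occur, \eqref{eq:f} gives
\[
|\Phi^1(t)-mf(t)|\le m\big(f(t+\delta t)-f(t)\big)+\frac{t^4\beta\delta^{4-\beta}}{6(4-\beta)},\qquad t>0,
\]
and this forces $\dist(\Phi^1,mf)<\eps$ if $\delta$ is small. Hence $Y=0$ almost surely.

By \eqref{eq:main} and Lemma~\ref{lem:D}, $\dist(\widehat\mu_{S_r,a_r},\Psi_r)\to0$ almost surely. Lemma~\ref{lem:cont} now shows that, in almost every environment, $(T_{S_r}-\Eo T_{S_r})/a_r^2$ converges in distribution to $Z_1$ along one subsequence and to $Z_2$ along another.

Fix such an environment, and suppose that $(T_n-C_n)/A_n$ has a non-degenerate limit $Z$. The convergence of types theorem \cite[Theorem 14.2]{Bil} says that if $U_n$ and $\alpha_nU_n+\alpha_n'$, with $\alpha_n>0$, both have non-degenerate limits in distribution, then these limits differ by an increasing affine map. Apply it along each of the two subsequences, thinned so that $A_n$ has constant sign. Both $Z_1$ and $Z_2$ are then, in law, invertible affine images of $Z$. As they are centred, $Z_2$ has the law of $cZ_1$ for some real $c$. The second moments give $c^2=2$. The third moments, which are not zero, give $c^3=2$. This is a contradiction.
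\end{proof}

\section{Proofs of the weak quenched limit laws}\label{sec:proofs}

By Corollary~\ref{cor:red}, it remains in each regime to find the order of $\nu_n$ and the limit of $\Phi_{n,b_n}$.

\subsection{Moderately sparse random environment}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
By the law of large numbers, $\nu_n/n\to\kappa=1/\E\xi$. Lemma~\ref{lem:poisson} gives $\Phi_{n,a_n}\Rightarrow\Phi^\kappa$. Corollary~\ref{cor:red} with $r_n=n$ gives $\mu_{n,a_n}\Rightarrow G(N_\kappa)$, and $N_\kappa$ has the required intensity.
\end{proof}

\subsection{Strong sparsity: $\beta=1$}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Karamata's theorem, $m_r$ is regularly varying with index $1$ and $a_r=o(m_r)$. We recall why $S_r/m_r\to1$ in probability. For $K>1$, the sum $\sum_{k=1}^r\xi_k\mathbf 1_{\{\xi_k\le Ka_r\}}$ has mean $m_r+O(a_r)$ and variance $O(a_r^2)$. It differs from $S_r$ with probability at most $r\P[\xi>Ka_r]\to1/K$. It suffices to apply Chebyshev's inequality and let $K\to\infty$.

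Consequently $S_{\lfloor xc_n\rfloor}/n\to x$ in probability for every $x>0$. Since $\{\nu_n\le r\}=\{S_r\ge n\}$, it follows that $\nu_n/c_n\to1$ in probability. Lemma~\ref{lem:poisson} and Corollary~\ref{cor:red} with $r_n=c_n$ give $\mu_{n,a_{c_n}}\Rightarrow G(N_1)$. For $\beta=1$, the intensity of $N_1$ is $x^{-3/2}\ud x/2$.
\end{proof}

\subsection{Strong sparsity: $\beta<1$}

Here we use the classical functional limit theorem for positive i.i.d.\ summands: if \eqref{eq:tail} holds with $\beta<1$ and $r_n\P[\xi>n]\to1$, then
\begin{equation}\label{eq:fclt}
L_n=\big(S_{\lfloor r_ns\rfloor}/n\big)_{s\ge0}\Rightarrow L
\end{equation}
in the Skorokhod $J_1$ topology. See \cite[Corollary 7.1]{Res}; for $\beta<1$ the centring used there converges to a linear function by Karamata's theorem and can be removed.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $r_n=\lceil1/\P[\xi>n]\rceil$. Then $a_{r_n}\sim n$ by regular variation. The sequence $(\nu_n/r_n)_n$ is tight, because $\P[\nu_n>Kr_n]\le\P[\xi\le n]^{Kr_n}\le e^{-K}$ for $K\in\N$.

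For $h\in\mathbb D^\uparrow$, let $\Delta_h(s)$ be the jump at time $s$ of the truncated path $h\wedge1$. Define $J(h)\in\R^Q$ by
\[
J(h)(t)=\sum_{s>0}f\big(t\Delta_h(s)\big).
\]
The jumps of $L_n\wedge1$ are the numbers $g_{n,k}/n$, so $J(L_n)=\Phi_{n,n}$. In general, the jumps of $h\wedge1$ are the $x_k$ with $h(s_k)\le1$, together with $1-\Upsilon(h)$ if this is positive. By \eqref{eq:series}, $J(h)$ is the exponent of $F(h)$.

The map $J$ is continuous on $\mathbb D^\uparrow$. Indeed, let $h_n\to h$ in the $J_1$ topology. Time changes do not affect $J$, so we may assume that $h_n\to h$ locally uniformly. As $h$ eventually exceeds $1$ and the paths are non-decreasing,
\[
\delta_n=\sup_{s\ge0}|h_n(s)\wedge1-h(s)\wedge1|\to0.
\]
We have $|\Delta_{h_n}(s)-\Delta_h(s)|\le2\delta_n$, and the jumps of a truncated path sum to at most $1$. By \eqref{eq:f},
\[
|J(h_n)(t)-J(h)(t)|\le t^2\delta_n\sum_{s>0}\big(\Delta_{h_n}(s)+\Delta_h(s)\big)\le2t^2\delta_n\to0.
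\]
The paths $L_n$ and $L$ belong to $\mathbb D^\uparrow$ almost surely, so \eqref{eq:fclt} yields $\Phi_{n,n}=J(L_n)\Rightarrow J(L)$. Corollary~\ref{cor:red} with $b_n=n$ gives $\mu_{n,n}\Rightarrow F(L)$.
\end{proof}

\end{document}
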